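\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\hocolim}{hocolim}
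\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title{Realizing recollement factors over finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which dg categories can be reached from a finite-dimensional algebra by passing repeatedly to an outer term of a recollement of derived categories. Over a field algebraic over $\Q$ they are, up to Morita equivalence, exactly the countable dg categories whose diagonal bimodule is built in finitely many steps from external tensor products (Theorem \ref{main}). All of them occur for the tensor powers of one explicit algebra of dimension $45$, with an exponent depending only on the number of steps. Thus, for each $d$, a single finite-dimensional algebra has among its strata every countable algebra of Hochschild dimension at most $d$, every finite-dimensional algebra of Loewy length at most $d+1$, and every smooth quasi-projective variety of dimension at most $d/2$. In Theorem \ref{transcendental} we show that the criterion fails over the complex numbers.
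\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

A recollement \cite{BBD} cuts a triangulated category into two outer terms. Repeating the operation produces the \emph{strata} of the category. P.~Nicol\'as and M.~Saor\'in parametrized the recollements of the derived category of a dg category by homological epimorphisms \cite{NS2}. In \cite{NS1} they gave criteria for a right bounded derived category to be glued from those of two dg categories, or of two given algebras. These results describe the recollements in terms of the middle category. They leave open the opposite question: which categories occur as strata of a finite-dimensional algebra?

If only ordinary algebras are admitted at each step, the strata of a finite-dimensional algebra are finite-dimensional and the numbers of simple modules add up \cite{AKLY}, although the Jordan--H\"older property can fail \cite{Kalck}. The parametrization of \cite{NS2} shows, however, that dg categories are the natural outer terms, and then much more can happen. A.~Neeman, A.~Ranicki and A.~Schofield \cite{NRS} proved that every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional one, but their localizations need not be homological epimorphisms. For smooth and proper dg categories, D.~Orlov \cite{Orlov} and A.~Efimov \cite{Efimov} studied embeddings into categories with a full exceptional collection. Such embeddings meet strong $K$-theoretic obstructions. Recently A.~Frolov \cite{Frolov} found a smooth and proper category with a smashing subcategory which is not generated by compact objects.

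We answer the question over the fields algebraic over $\Q$. There are only two obstructions. A stratum of a finite-dimensional algebra is countable, and its diagonal bimodule is a direct summand of a finite extension of coproducts of external tensor products. Conversely, every dg category with these two properties is a stratum of a tensor power of one fixed algebra. No finite generation, smoothness or $K$-theoretic hypothesis is needed. The statement is in the spirit of the embedding theorems for countable groups. It implies that parametrizing the recollements of one suitable finite-dimensional algebra includes parametrizing those of all countable algebras of a given Hochschild dimension.

Some hypothesis on the field is necessary, for the criterion is false in characteristic zero and infinite transcendence degree. We do not settle the case of positive characteristic, nor that of finite positive transcendence degree.

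\subsection{Outline of the paper}

In section \ref{prelim} we define strata and collect some facts on gluing and on posets. In section \ref{restrict} we prove that strata inherit countability and bounds on the \emph{diagonal dimension}. This invariant is a variant, allowing coproducts and arbitrary modules, of a dimension studied in \cite{Rouquier,BF,EL}.

The converse takes three stages. In section \ref{liftbim} we show that a countable dg category with finitely many discrete layers is a stratum of a countable poset of finite height (\emph{cf.} Corollary \ref{layered to poset}). The tool is the realization of diagrams of vector spaces by rational Moore spaces, an idea familiar from Steenrod's problem (\emph{cf.} \cite{Kahn}). In section \ref{liftdiag} we show that a countable dg category of finite diagonal dimension receives a homological epimorphism from such a layered category (\emph{cf.} Proposition \ref{telescope}). In section \ref{findim} we obtain all countable posets of finite height from the first Weyl algebra, and deduce Theorem \ref{main} and its corollaries. Section \ref{field} contains the counterexample over large fields.

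\section{Notation and preliminary results}\label{prelim}

\subsection{Notation}

The letter $k$ denotes a field, and dg categories are small and $k$-linear. Our reference for them is \cite{Keller}. We write $\cd\ca$ for the derived category of $\ca$ and $\per\ca$ for a small dg category of cofibrant perfect right $\ca$-modules containing all of them up to isomorphism. A linear category with finitely many objects is identified with the corresponding algebra.

For classes $\cu,\cv$ of objects of a triangulated category, $\cu*\cv$ consists of the middle terms of the triangles $U\ra E\ra V\ra U[1]$ with $U\in\cu$ and $V\in\cv$. We write $\cu^{*n}$ for the product of $n$ copies of $\cu$, and $\smd\cu$ for the class of direct summands of objects of $\cu$. One has $\smd\cu*\smd\cv\subseteq\smd(\cu*\cv)$.

A \emph{bimodule from $\ca$ to $\cb$} is a dg functor $M(a,b)$, contravariant in $a\in\ca$ and covariant in $b\in\cb$. If $N$ is a bimodule from $\cb$ to $\cc$, then $M\cdot N$ is their derived tensor product over $\cb$, a bimodule from $\ca$ to $\cc$. The diagonal bimodule of $\ca$ is again denoted by $\ca$. A dg functor $F:\ca\ra\cb$ defines bimodules
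\[F_*(a,b)=\cb(Fa,b),\qquad F^*(b,a)=\cb(b,Fa).\]
It is a \emph{homological epimorphism} if the composition map $\mu:F^*\cdot F_*\ra\cb$ is a quasi-isomorphism. Equivalently, the restriction functor $\cd\cb\ra\cd\ca$ is fully faithful \cite{NS2}.

A module or bimodule is \emph{countable} if the total cohomology of each of its values has countable dimension. A dg category is \emph{countable} if it has countably many objects and its diagonal is countable. It then contains a quasi-equivalent dg subcategory whose morphism complexes have countable dimension. Over such a category, countable bimodules have semi-free resolutions of countable dimension. We pass to these models without further comment.

\subsection{Strata}

\begin{definition}\label{stratum}
We say that $\cb$ is a \emph{stratum} of $\ca$, and write $\ca\succeq\cb$, if there is a chain of dg categories $\ca=\ca_0,\ca_1,\dots,\ca_r=\cb$ in which every step is of one of the following kinds:
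\begin{enumerate}[1)]
\item $\ca_{i+1}$ is quasi-equivalent to a full dg subcategory of $\per\ca_i$.
\item There is a homological epimorphism $\ca_i\ra\ca_{i+1}$.
\end{enumerate}
\end{definition}

Morita equivalences are steps of the first kind. The relation $\succeq$ is preserved by passing to opposite categories, by tensoring with a fixed dg category and by extending the ground field.

Recall that the recollements of $\cd\ca_i$ correspond to its TTF triples $(\cx,\cy,\cz)$, and also to its smashing subcategories $\cx$. A step of the first kind identifies $\cd\ca_{i+1}$ with the class $\cx$ of such a triple. A step of the second kind identifies it with the class $\cy$. Conversely, every compactly generated class $\cx$ arises from a step of the first kind, and by \cite{NS2} every class $\cy$ arises from a step of the second kind.

\begin{remark}\label{interval}
Let $\cx$ be a smashing subcategory of $\cd$. The smashing subcategories of $\cx$ are those of $\cd$ contained in $\cx$, and the smashing subcategories of $\cd/\cx$ correspond to those of $\cd$ containing $\cx$. Hence, if $\ca\succeq\cb$, the poset of TTF triples on $\cd\cb$ is isomorphic to an interval in the poset of TTF triples on $\cd\ca$.
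\end{remark}

\subsection{Gluing}

Let $M$ be a bimodule from $\ca_1$ to $\ca_2$. The dg category $\ca_1\sqcup_M\ca_2$ is the disjoint union of $\ca_1$ and $\ca_2$, with the additional morphism complexes $M(a_1,a_2)$ from $a_1$ to $a_2$. Up to quasi-equivalence it depends only on the quasi-isomorphism class of $M$. If $F:\ca_1\sqcup_M\ca_2\ra\cb$ is a dg functor with restrictions $F_1$ and $F_2$, there is a triangle
\begin{equation}\label{MV}
F_1^*\cdot M\cdot F_{2*}\ra(F_1^*\cdot F_{1*})\oplus(F_2^*\cdot F_{2*})\ra F^*\cdot F_*\ra
\end{equation}
The components of the first map come, up to sign, from the action maps $M\cdot F_{2*}\ra F_{1*}$ and $F_1^*\cdot M\ra F_2^*$. For $F$ the identity this is checked on pairs of objects, the only non-trivial case being the sequence $M\ra M\oplus M\ra M$. The general case follows by applying $F^*\cdot\,?\cdot F_*$.

\begin{definition}
A dg category is \emph{discrete} if its only morphisms are the scalar multiples of the identities, and these are non-zero. A dg category \emph{with one layer} is a discrete one. A dg category \emph{with $m+1$ layers} is one of the form $\ca_1\sqcup_M\ca_2$, where $\ca_1$ has $m$ layers and $\ca_2$ is discrete.
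\end{definition}

\subsection{Posets}

The \emph{height} of a poset $K$ is the dimension of its order complex, and $K$ is \emph{acyclic} if this complex has the $k$-homology of a point. The linear category $k[K]$ has morphism space $k$ from $x$ to $y$ if $x\leq y$, and $0$ otherwise. Notice that $k[K\times L]=k[K]\otimes k[L]$.

If $V$ is a functor from $K$ to complexes, $\hocolim_KV$ is the normalized bar complex, with terms $\bigoplus_{x_0<\dots<x_j}V(x_0)$. The \emph{indicator} of an upward closed subset $U\subseteq K$ is the functor equal to $k$ on $U$ and to $0$ elsewhere. Its homotopy colimit is the chain complex of the order complex of $U$.

\begin{lemma}\label{poset epi}
A monotone map $F:L\ra K$ induces a homological epimorphism $k[L]\ra k[K]$ if and only if the preimage of each interval $[x,y]$, $x\leq y$, is acyclic.
\end{lemma}
\begin{proof}
The normalized bar complex computing $(F^*\cdot F_*)(x,y)$ has as a basis the chains $l_0<\dots<l_j$ with $x\leq Fl_0$ and $Fl_j\leq y$. It is the chain complex of $F^{-1}[x,y]$, and $\mu$ is its augmentation.
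\end{proof}

\section{Restriction to strata}\label{restrict}

\subsection{Countability}

\begin{lemma}\label{countable}
If $k$ is countable, every stratum of a countable dg category is Morita equivalent to a countable dg category.
\end{lemma}
\begin{proof}
If $\ca$ is countable, the triangulated category $H^0(\per\ca)$ has countably many isomorphism classes and countable morphism sets. This settles the steps of the first kind.

Let $F:\ca\ra\cb$ be a homological epimorphism. Restricting $F$ to a countable generating subcategory, we may assume that $\ca$ has countably many objects and morphisms. The objects $Fa$ generate $\cd\cb$, so we may assume that they are all the objects of $\cb$. Let $I$ be the ideal of those morphisms of $H^0(\per\ca)$ which are annihilated by $F$. It is countable up to isomorphism.

The augmented bar complex computing the cone of $\mu$ is acyclic, and its formation commutes with filtered unions of dg subcategories of $\cb$ containing $F(\ca)$. So does the formation of morphisms between the images of perfect $\ca$-modules. We can therefore choose dg subcategories $\cb_0\subseteq\cb_1\subseteq\dots$ of countable dimension, containing $F(\ca)$, such that:
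\begin{enumerate}[a)]
\item $\ca\ra\cb_0$ annihilates $I$,
\item every cycle of the augmented bar complex of $\cb_i$ is a boundary in that of $\cb_{i+1}$.
\end{enumerate}
Their union $\cb'$ is countable, and $\ca\ra\cb'$ is a homological epimorphism which annihilates exactly $I$. By H.~Krause's theorem \cite[Theorem 4.2]{Krause}, a smashing localization is determined by the morphisms between compact objects which it annihilates. Thus $\cd\cb$ and $\cd\cb'$ have the same image in $\cd\ca$, and $\cb'\ra\cb$ is a Morita equivalence.
\end{proof}

\subsection{The diagonal dimension}

\begin{definition}
Let $\ce_\cb$ be the class of coproducts of bimodules of the form $M\otimes_kN$, where $M$ is a right and $N$ a left dg $\cb$-module. The \emph{diagonal dimension} $\ddim\cb$ is the least $d\geq0$ such that
\[\cb\in\smd\bigl(\ce_\cb^{*(d+1)}\bigr)\]
in the derived category of bimodules. It is $\infty$ if there is no such $d$.
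\end{definition}

\begin{proposition}\label{necessary}
The following assertions hold:
\begin{enumerate}[1)]
\item If $\ca\succeq\cb$, then $\ddim\cb\leq\ddim\ca$.
\item If $k$ is perfect and $A$ is a finite-dimensional algebra whose radical satisfies $J^{d+1}=0$, then $\ddim A\leq d$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) For each step of Definition \ref{stratum} there are bimodules $S$ from $\ca_{i+1}$ to $\ca_i$ and $T$ from $\ca_i$ to $\ca_{i+1}$ with $S\cdot T\cong\ca_{i+1}$. For the first kind take $S(P,a)=\RHom(P,a)$ and $T(a,P)=\RHom(a,P)$, where $a$ stands for the representable module. For the second kind take $F^*$ and $F_*$. The triangle functor $S\cdot\,?\cdot T$ preserves coproducts, external tensor products and diagonals.

2) The algebra $A/J$ is separable. Hence each bimodule $J^i/J^{i+1}$ is a direct summand of a coproduct of copies of $(A/J)\otimes_k(A/J)$.
\end{proof}

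\section{Lifting of gluing bimodules}\label{liftbim}

\subsection{General criterion}

\begin{lemma}\label{gluing}
Let $M$ be a bimodule from $\ca$ to $\cb$.
\begin{enumerate}[1)]
\item If $\cb'$ is a full dg subcategory of $\per\cb$, then $\ca\sqcup_M\cb\succeq\ca\sqcup_{M'}\cb'$, where $M'$ is the natural extension of $M$ to $\per\cb$, restricted to $\cb'$.
\item If $F:\cb\ra\cb'$ is a homological epimorphism, then $\ca\sqcup_M\cb\succeq\ca\sqcup_{M'}\cb'$, where $M'=M\cdot F_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Take the full subcategory of $\per(\ca\sqcup_M\cb)$ formed by the objects of $\ca$ and the modules induced from those of $\cb'$.

2) With $M$ cofibrant, the identity of $\ca$ and $F$ extend to a dg functor $\Phi:\ca\sqcup_M\cb\ra\ca\sqcup_{M'}\cb'$. We evaluate the triangle \eqref{MV} for $\Phi$ at a pair of objects $(x,y)$.

If both lie in $\ca$, it gives $\ca(x,y)$. If both lie in $\cb'$, it gives $(F^*\cdot F_*)(x,y)\cong\cb'(x,y)$. If $x\in\cb'$ and $y\in\ca$, it gives $0$. If $x\in\ca$ and $y\in\cb'$, it gives the cone of
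\[M\cdot F_*\ra M'\oplus(M'\cdot F^*\cdot F_*),\]
whose first component is invertible. This cone is $M'\cdot F^*\cdot F_*\cong M'$. So $\Phi$ is a homological epimorphism.
\end{proof}

\begin{corollary}\label{lift}
Assume that $k$, $\ca$, $\ca'$ and $\cb$ are countable and that $\ca\succeq\ca'$. For each countable bimodule $M'$ from $\ca'$ to $\cb$ there is a countable bimodule $M$ from $\ca$ to $\cb$ such that $\ca\sqcup_M\cb\succeq\ca'\sqcup_{M'}\cb$.
\end{corollary}
\begin{proof}
Passing to opposite categories, it suffices to prove the analogous statement for one step $\cb\succeq\cb'$ in the second variable. If $\iota:\cb'\ra\per\cb$ is a full embedding, let $M$ be the restriction of $M'\cdot\iota_*$ to $\cb$. If $F:\cb\ra\cb'$ is a homological epimorphism, put $M=M'\cdot F^*$. In both cases the construction of Lemma \ref{gluing} recovers $M'$ from $M$. Lemma \ref{countable} ensures that the bimodules remain countable along the chain.
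\end{proof}

\subsection{Diagrams of Moore spaces}

For the rest of this section $k=\Q$, and complexes are graded homologically. We will use the rational Hurewicz theorem \cite{KK}: if $Y$ is $(N-1)$-connected and $N\geq2$, then $\pi_i(Y)\otimes\Q\ra H_i(Y;\Q)$ is bijective for $0<i\leq2N-2$.

\begin{lemma}\label{Moore}
Let $K$ be a countable poset of height at most $r$, and let $V$ be a functor from $K$ to vector spaces of countable dimension. Put $N=r+2$. There are a countable simplicial complex $X$ of dimension at most $2r+2$, a vertex $*$, and subcomplexes $X_p\ni*$, $p\in K$, such that:
\begin{enumerate}[1)]
\item $X_p\subseteq X_q$ whenever $p\leq q$.
\item The functor $p\mapsto H_i(X_p,*;\Q)$ is isomorphic to $V$ for $i=N$, and is zero for $i\neq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normalized bar resolution $F_r\ra\dots\ra F_0\ra V$ has terms
\[F_j=\bigoplus_{p_0<\dots<p_j}V(p_0)\otimes\Q[K](p_j,?).\]
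Thus $F_j$ is free on countably many generators, each of them located at an element of $K$.

We construct complexes $X^j$ with $(N-1)$-connected subcomplexes $X^j_p$. Up to homotopy they will be cell complexes, and the reduced rational cellular chain complex of $X_p^j$ will be $F_j(p)\ra\dots\ra F_0(p)$, placed in degrees $N+j,\dots,N$, naturally in $p$.

Let $X^0$ be a wedge of $N$-spheres, one for each generator of $F_0$. Let $X^0_p$ consist of $*$ and the spheres of the generators located at elements $\leq p$.

Suppose that $X^j$ is constructed and $j<r$. Let $e$ be a generator of $F_{j+1}$ located at $p$. Its boundary is a cycle in $F_j(p)$, that is, an element of $H_{N+j}(X^j_p;\Q)$. Since $N+j\leq2N-2$, after multiplying $e$ by a non-zero integer this class is represented by a map $S^{N+j}\ra X_p^j$. Choose a simplicial approximation and attach its simplicial mapping cone to $X^j$. The new simplices are declared to belong to $X_q^{j+1}$ precisely when $q\geq p$. Doing this for all $e$ gives $X^{j+1}$. Finally, put $X=X^r$.
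\end{proof}

\subsection{Gluing of posets}

\begin{proposition}\label{glue posets}
Let $K_1$ and $K_2$ be countable posets of height at most $h$, and let $M$ be a countable bimodule from $\Q[K_1]$ to $\Q[K_2]$. There is a countable poset $L$ of height at most $6h+11$ such that
\[\Q[L]\succeq\Q[K_1]\sqcup_M\Q[K_2].\]
\end{proposition}
\begin{proof}
Put $K=K_1^{\op}\times K_2$. For a poset $W$ and a functor $V$ from $K\times W$ to complexes, put
\[\Gamma(V)=\Q[K_1]\sqcup_V\Q[K_2\times W].\]
Lemma \ref{gluing} gives two rules.
\begin{enumerate}[(A)]
\item If $W=W'\times W''$ and $W''$ is acyclic, then $\Gamma(V)\succeq\Gamma(\hocolim_{W''}V)$. Indeed, by Lemma \ref{poset epi} the projection which forgets $W''$ is a homological epimorphism.
\item If $W=W'\times W''$ and $\Q[W''']\ra\per\Q[W'']$ is a quasi-fully faithful dg functor, then $\Gamma(V)\succeq\Gamma(V')$, where $V'$ is the induced functor on $K\times W'\times W'''$.
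\end{enumerate}

\emph{First step: replacing the complex $M$ by a diagram of vector spaces.}
Let $Z$ be the poset, of height $2$, with elements $z_n,z'_n,m_n,o_n$ $(n\in\Z)$ and order generated by
\[z_n<m_n<z'_{n-1},\qquad z_n<o_n<z'_{n-1},\qquad z_n<z'_n.\]
Let $C_n\subseteq M_n$ be the functor of cycles. Define a functor $V$ from $K\times Z$ to vector spaces by
\[V(z_n)=V(z_n')=C_n,\qquad V(m_n)=M_n,\qquad V(o_n)=0,\]
with the inclusion for $z_n<m_n$, the differential for $m_n<z'_{n-1}$ and the identity for $z_n<z'_n$. We claim that $\Gamma(V)\succeq\Gamma(M)$.

In $\per\Q[Z]$ put $t_n=\cone(m_n\oplus o_n\ra z'_{n-1})$, where both components of the map are the basic morphisms. The objects $z_n$ and $t_n$ have derived endomorphism algebra $\Q$. The only other non-zero derived morphism spaces among them are
\[\RHom(z_n,t_n)\cong\Q[1],\qquad\RHom(z_n,t_{n+1})\cong\Q.\]
They are generated by $(1,-1):z_n\ra m_n\oplus o_n$ and by $z_n\ra z'_n$, respectively. Hence the objects $z_n[n]$ and $t_n[n-1]$, with these two families of maps, define a quasi-fully faithful dg functor $\Q[Y]\ra\per\Q[Z]$, where $Y$ is an infinite zigzag. The poset $Y$ is acyclic.

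Let $T_n$ be the subcomplex $M_n\ra C_{n-1}$ of $M$. The diagram induced by $V$ on $Y$ is the zigzag of inclusions
\[\dots\ra T_n\leftarrow C_n[n]\ra T_{n+1}\leftarrow\dots\]
up to signs, which can be removed because $Y$ is a tree. The exact sequence
\[0\ra\bigoplus_nC_n[n]\ra\bigoplus_nT_n\ra M\ra0\]
shows that its homotopy colimit is $M$. Rules (B) and (A) prove the claim.

\emph{Second step: replacing $V$ by an indicator.}
The poset $K\times Z$ has height at most $r=2h+2$. Let $X$ and $X_p$ be given by Lemma \ref{Moore} for $V$. Let $W$ be the set of simplices of the cone over $X$, ordered by reverse inclusion. It is an acyclic poset of height at most $4h+7$. The subset
\[U=\{(p,\sigma,0)\mid\sigma=*\}\cup\{(p,\sigma,1)\mid\sigma\in X_p\}\]
of $(K\times Z)\times W\times\{0<1\}$ is upward closed. Let $\Psi$ be its indicator. Then $\Gamma(\Psi)=\Q[L]$, where
\[L=K_1\sqcup(K_2\times Z\times W\times\{0<1\})\]
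and an element of $K_1$ lies below an element of the second part if and only if together they form an element of $U$. The height of $L$ is at most $h+1+(5h+10)$.

The homotopy colimit of $\Psi$ over $W$ is the inclusion of the chain complex of $*$ into that of the barycentric subdivision of $X_p$. Its cone has homology $V$, concentrated in degree $N$, and so is isomorphic to $V[N]$ in the derived category. The object $\cone(0\ra1)[-N]$ of $\per\Q[\{0<1\}]$ has derived endomorphism algebra $\Q$. Rules (A) and (B) now give $\Q[L]=\Gamma(\Psi)\succeq\Gamma(V)$.
\end{proof}

\begin{corollary}\label{layered to poset}
Every countable $\Q$-linear dg category with $m$ layers is a stratum of $\Q[L]$ for a countable poset $L$ of height less than $6^m$.
\end{corollary}
\begin{proof}
Define $h_1=0$ and $h_{m+1}=6h_m+11$, so that $h_m=11(6^{m-1}-1)/5<6^m$. We show that height $h_m$ suffices. A discrete category is the linearization of an antichain. Let $\ca'\sqcup_{M'}\cb$ have $m+1$ layers, with $\cb$ discrete. By induction $\Q[K]\succeq\ca'$ for some $K$ of height at most $h_m$. Corollary \ref{lift} gives a countable $M$ with $\Q[K]\sqcup_M\cb\succeq\ca'\sqcup_{M'}\cb$, and Proposition \ref{glue posets} applies.
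\end{proof}

\section{Lifting of the diagonal}\label{liftdiag}

In this section $k$ is any countable field, and $\cb$ is a countable dg category with $\ddim\cb\leq d$. We replace $\cb$ by a full subcategory of $\per\cb$ containing one object of each isomorphism class. It is still countable and has the same diagonal dimension. Now every perfect left $\cb$-module is isomorphic to some $\cb(c,?)$. Put $m=4(d+1)$.

\subsection{Resolutions}

Let $\cg$ be the class of countable coproducts of bimodules $M\otimes_k\cb(c,?)$, where $M$ is a countable right module and $c\in\cb$. It is closed under shifts and countable coproducts.

\begin{lemma}\label{resolution}
The diagonal of $\cb$ belongs to $\cg^{*m}$.
\end{lemma}
\begin{proof}
Let $\cb$ be a direct summand of $E\in\ce_\cb^{*(d+1)}$. Using semi-free modules and iterated mapping cones, we may assume that $E$ has a filtration with $d+1$ factors, split as a filtration of graded bimodules, whose factors are direct sums $\bigoplus_iM_i\otimes_kN_i$.

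Every countable subset of $E$ lies in a dg sub-bimodule $E'$ of the same form, with countably many indices $i$ and with submodules $M_i'\subseteq M_i$, $N'_i\subseteq N_i$ of countable dimension. Indeed, choose them starting from the top factor, and include at each stage the components of the differentials of the elements already chosen. The section $\cb\ra E$ is represented by a map from a semi-free resolution of countable dimension. So it factors through such an $E'$, and $\cb$ is a direct summand of $E'$.

A countable left module has a semi-free resolution which is the union of a sequence of finitely generated semi-free submodules. It is therefore a Milnor colimit of modules $\cb(c,?)$. The Milnor triangle shows that each factor of $E'$ is in $\cg*\cg$, so $E'\in\cg^{*2(d+1)}$. Finally, $\cb$ is the Milnor colimit of the powers of an idempotent endomorphism of $E'$, which doubles the length once more.
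\end{proof}

Let $\cR$ be the dg category with objects $(j,c)$, $1\leq j\leq m$, $c\in\cb$, and morphisms
\[\cR((i,c),(j,c'))=\begin{cases}\cb(c,c')&\text{if }i<j,\\ k&\text{if }(i,c)=(j,c'),\\0&\text{otherwise.}\end{cases}\]
It is a directed subcategory of the kind used in \cite{Seidel}. It is countable and has $m$ layers. Forgetting $j$ defines a dg functor $G:\cR\ra\cb$.

\begin{lemma}\label{lifted diagonal}
There are a countable bimodule $X$ from $\cb$ to $\cR$ and an isomorphism $\theta:X\cdot G_*\ra\cb$ in the derived category of bimodules.
\end{lemma}
\begin{proof}
By Lemma \ref{resolution} there are bimodules $0=E_0,E_1,\dots,E_m=\cb$ such that $E_j$ is the cone of a morphism
\[f_j:\bigoplus_cM_{j,c}\otimes_k\cb(c,?)\ra E_{j-1}\]
with all $M_{j,c}$ countable. We construct $X_j$ with $X_j\cdot G_*\cong E_j$, as an iterated cone of coproducts of bimodules $M\otimes_k\cR((i,c),?)$ with $i\leq j$.

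Put $X_0=0$ and suppose that $X_{j-1}$ is given. The natural map of right modules
\[X_{j-1}(?,(j,c))\ra(X_{j-1}\cdot G_*)(?,c)\cong E_{j-1}(?,c)\]
is a quasi-isomorphism. Indeed, this holds for $M\otimes_k\cR((i,c'),?)$ when $i<j$, by the definition of $\cR$. By Yoneda's lemma, $f_j$ is a family of morphisms $M_{j,c}\ra E_{j-1}(?,c)$. Hence it is the image under $?\cdot G_*$ of a morphism
\[\bigoplus_cM_{j,c}\otimes_k\cR((j,c),?)\ra X_{j-1}.\]
Let $X_j$ be its cone, and put $X=X_m$.
\end{proof}

\subsection{A homological epimorphism}

The functor $G$ is not a homological epimorphism, but Lemma \ref{lifted diagonal} provides a section of $\mu$. We remove the complementary summand by a telescope.

\begin{proposition}\label{telescope}
There are a countable dg category $\cc$ with $8(d+1)$ layers and a homological epimorphism $F:\cc\ra\cb$.
\end{proposition}
\begin{proof}
\emph{First step: the construction.}
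Put $E=G^*\cdot G_*$, with its composition map $\mu:E\ra\cb$. Take $X$ cofibrant, and let $x:X\ra G^*$ be a map of bimodules representing the adjoint of $\theta$. Then $\theta=\mu\circ(x\cdot1)$, so that
\[s=(x\cdot1)\circ\theta^{-1}:\cb\ra E\]
is a section of $\mu$. Consider the countable bimodule $P=G_*\cdot X$ from $\cR$ to $\cR$ and the map
\[\varphi=1\cdot x:P\ra G_*\cdot G^*=\cb(G?,G?).\]

Let $\ca_1$ and $\ca_2$ be disjoint unions of copies $\cR_i$ and $\cR'_i$ of $\cR$, indexed by $i\geq0$. Let $M$ be the bimodule from $\ca_1$ to $\ca_2$ which is the diagonal from $\cR_i$ to $\cR_i'$, is $P$ from $\cR_i$ to $\cR'_{i+1}$, and is zero otherwise. The category $\cc=\ca_1\sqcup_M\ca_2$ is countable and has $2m$ layers. Define $F:\cc\ra\cb$ by $G$ on every copy of $\cR$ and of its diagonal, and by $\varphi$ on every copy of $P$.

\emph{Second step: the computation of $F^*\cdot F_*$.}
The middle term of the triangle \eqref{MV} is the direct sum of copies $E_i$ and $E'_i$ of $E$. The first term has two kinds of summands.

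Each copy of the diagonal contributes a copy of $E$, which maps by the identity to $E_i$ and to $E_i'$. Each copy of $P$ contributes
\[G^*\cdot P\cdot G_*=E\cdot(X\cdot G_*)\cong E,\]
where the isomorphism is $1\cdot\theta$. Its map to $E_i$ is $(1\cdot\mu)(1\cdot s)$, which is the identity. Its map to $E'_{i+1}$ is $(\mu\cdot1)(1\cdot s)=s\mu$.

Thus, at each pair of objects, the first map of \eqref{MV} is injective in cohomology, and its cokernel is the direct limit of
\[H^*E\xrightarrow{s\mu}H^*E\xrightarrow{s\mu}H^*E\ra\dots\]
The composition map $F^*\cdot F_*\ra\cb$ restricts to $\mu$ on every copy of $E$. Since $\mu s=1$, it identifies this limit with $H^*\cb$.
\end{proof}

\section{Strata of finite-dimensional algebras}\label{findim}

\subsection{A universal algebra}

Let $A_1=\Q\langle x,y\rangle/(yx-xy-1)$ be the first Weyl algebra, and let $B_j\subseteq A_1$ be the span of the monomials of degree at most $j$. Let $\Lambda_0$ be the category with objects $0,1,2$, with $\Lambda_0(i,j)=B_{j-i}$ for $i\leq j$ and with no other morphisms. Composition is multiplication in $A_1$. Put
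\[\Lambda=\Lambda_0\otimes\Q[\{0<1\}].\]
The algebra $\Lambda_0$ has dimension $15$, so $\Lambda$ has dimension $45$. Its quiver has no oriented cycles. Let $S$ be the poset with one minimal element lying below countably infinitely many pairwise incomparable elements.

\begin{lemma}\label{star}
We have $\Lambda\succeq\Q[S]$.
\end{lemma}
\begin{proof}
\emph{First step: the evident functor $F:\Lambda_0\ra A_1$ is a homological epimorphism.} This is an instance of the construction of \cite{NRS}. The category $\Lambda_0$ has three objects, two triples of arrows $1,x,y$, and the three relations
\[1\otimes x-x\otimes1,\qquad1\otimes y-y\otimes1,\qquad y\otimes x-x\otimes y-1\otimes1,\]
which form a basis of the kernel of $B_1\otimes B_1\ra B_2$. Its minimal bimodule resolution has length $2$. It exhibits $F^*\cdot F_*$ as a complex of free $A_1$-bimodules of ranks $3,6,3$.

The two arrows $1$ cancel against two of the objects. The first two relations then identify the two copies of $x$ and the two copies of $y$. What remains has ranks $1,2,1$ and differentials
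\[[\mathrm{rel}]\mapsto[y]x+y[x]-[x]y-x[y],\qquad[v]\mapsto v\otimes1-1\otimes v\quad(v=x,y).\]
This is the Koszul resolution of the bimodule $A_1$.

\emph{Second step: some perfect $A_1$-modules.} Put $O=A_1/yA_1$ and $\delta_n=A_1/(x-n)A_1$ for $n\in\N$. For $a\neq0$, the complex $\RHom(A_1/aA_1,M)$ is right multiplication by $a$ on $M$.

On $\delta_n\cong\Q[y]$, the element $x-n$ acts as $d/dy$, and $y$ acts by multiplication. In particular $x-n'$ acts bijectively if $n'\neq n$. On $O\cong\Q[x]$, the element $y$ acts as $-d/dx$. Therefore
\[\RHom(O,O)\cong\RHom(\delta_n,\delta_n)\cong\RHom(O,\delta_n[1])\cong\Q,\]
and $\RHom(\delta_{n'},\delta_n)=0$ for $n'\neq n$.

Consider the perfect modules $O\otimes0^\wedge$ and $\delta_n[1]\otimes1^\wedge$ over $A_1\otimes\Q[\{0<1\}]$, where $0^\wedge$ and $1^\wedge$ are the representable modules. They form a dg category whose cohomology is $\Q[S]$, concentrated in degree $0$. It is therefore quasi-equivalent to $\Q[S]$.
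\end{proof}

The next proof uses subdivision to present a category as a localization of a simpler poset, a well-known device (\emph{cf.} \cite{BK}).

\begin{proposition}\label{posets}
If $K$ is a countable poset of height less than $n$, then $\Lambda^{\otimes n}\succeq\Q[K]$.
\end{proposition}
\begin{proof}
Let $\sd K$ be the set of non-empty chains of $K$, ordered by inclusion. For $x\leq y$, the preimage of $[x,y]$ under $\max:\sd K\ra K$ retracts onto $\sd[x,y]$ through the monotone map $\sigma\mapsto\sigma\cap[x,y]\subseteq\sigma$. So it is acyclic, and $\Q[\sd K]\succeq\Q[K]$ by Lemma \ref{poset epi}.

Choose a strictly increasing map $K\ra\{1,\dots,n\}$, and embed each of its fibres into the set of maximal elements of $S$. A chain has at most one element in each fibre. Send it to the $n$-tuple of these elements, using the minimum of $S$ for the fibres which it misses. This identifies $\sd K$ with a full subposet of $S^n$. Hence
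\[\Lambda^{\otimes n}\succeq\Q[S]^{\otimes n}\succeq\Q[\sd K]\succeq\Q[K].\qedhere\]
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{main}
Let $k$ be a field algebraic over $\Q$, and put $\Lambda_k=\Lambda\otimes_\Q k$. The following assertions are equivalent for a $k$-linear dg category $\cb$:
\begin{enumerate}[1)]
\item $\cb$ is a stratum of a finite-dimensional $k$-algebra.
\item $\cb$ is a stratum of $\Lambda_k^{\otimes n}$ for some $n$.
\item The following conditions hold:
\begin{enumerate}[3.1)]
\item $\cb$ is Morita equivalent to a countable dg category.
\item $\cb$ has finite diagonal dimension.
\end{enumerate}
\end{enumerate}
Moreover, if these assertions hold and $\ddim\cb\leq d$, one can take $n=6^{16(d+1)}$.
\end{theorem}
\begin{proof}
$2)\Rightarrow1)$ is clear, and $1)\Rightarrow3)$ follows from Lemma \ref{countable} and Proposition \ref{necessary}.

$3)\Rightarrow2)$ We may assume that $\cb$ is countable and $\ddim\cb\leq d$.

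\emph{First step: the case $k=\Q$.} Proposition \ref{telescope} gives a countable dg category $\cc$ with $8(d+1)$ layers such that $\cc\succeq\cb$. Corollary \ref{layered to poset} gives a countable poset $L$ of height less than $n=6^{8(d+1)}$ with $\Q[L]\succeq\cc$. Proposition \ref{posets} gives $\Lambda^{\otimes n}\succeq\Q[L]$.

\emph{Second step: the general case.} Write $k$ as the union of a sequence of number fields $k_i$. A bimodule $M\otimes_kN$ is the Milnor colimit of the bimodules $M\otimes_{k_i}N$. These are direct summands of $M\otimes_\Q N$, because $k_i$ is separable over $\Q$. Hence $\cb$, regarded as a $\Q$-linear category, is countable of diagonal dimension at most $2d+1$. By the first step it is a stratum of $\Lambda^{\otimes n}$, with $n=6^{16(d+1)}$. Extending scalars, we get
\[\Lambda_k^{\otimes n}\succeq\cb\otimes_\Q k=\cb\otimes_k(k\otimes_\Q k).\]
The ring $k\otimes_\Q k$ is von Neumann regular, so its multiplication map onto $k$ is a flat epimorphism. Thus the $k$-linear functor $\cb\otimes_\Q k\ra\cb$ is a homological epimorphism.
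\end{proof}

We have made no effort to optimize the exponent.

\subsection{Some consequences}

\begin{corollary}\label{examples}
Let $k$ be algebraic over $\Q$ and let $d\geq0$. There is a finite-dimensional $k$-algebra $A$ of finite global dimension having all the following among its strata:
\begin{enumerate}[1)]
\item the algebras $B$ of countable dimension which have projective dimension at most $d$ as bimodules,
\item the finite-dimensional algebras $B$ of Loewy length at most $d+1$,
\item the derived endomorphism algebras $B$ of the compact generators of $\cd_{qc}(X)$, where $X$ is a smooth quasi-projective variety with $2\dim X\leq d$.
\end{enumerate}
For each of them, the poset of TTF triples on $\cd B$ is an interval in the poset of TTF triples on $\cd A$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and Remark \ref{interval}, it suffices to see that $B$ is countable and that $\ddim B\leq d$. This is clear in 1), and in 2) it is Proposition \ref{necessary}.

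In 3), countability is clear. The derived category of $B$-bimodules is $\cd_{qc}(X\times X)$, compatibly with diagonals and external tensor products \cite{Toen}. Resolve $\mathcal O_\Delta$ by finite sums of external products of line bundles. The groups $\Ext^j$ between coherent sheaves on $X\times X$ vanish for $j>2\dim X$. So $\mathcal O_\Delta$ is a direct summand of the complex formed by the first $2\dim X+1$ terms of the resolution (\emph{cf.} \cite[section 7]{Rouquier}).
\end{proof}

\begin{corollary}
A countable field $L$ of characteristic zero is a stratum of a finite-dimensional $\Q$-algebra if and only if its transcendence degree $r$ is finite. In that case $r\leq\ddim L\leq r+1$.
\end{corollary}
\begin{proof}
Suppose $\ddim L\leq d$, and let $x_1,\dots,x_j\in L$ be algebraically independent. Choose derivations with $\partial_a(x_b)=\delta_{ab}$. They define morphisms of bimodules $L\ra L[1]$ which vanish in cohomology. Their composition is non-zero. Indeed, the cocycle $\partial_1\cup\dots\cup\partial_j$ takes the value $1$ on the antisymmetrization of $x_1\otimes\dots\otimes x_j$, on which coboundaries vanish.

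On the other hand, $\ce_L$ consists of coproducts of shifts of free bimodules. By the ghost lemma \cite{Rouquier}, a composition of $d+1$ morphisms vanishing in cohomology is zero on $\smd(\ce_L^{*(d+1)})$. Hence $j\leq d$.

Conversely, if $r$ is finite, $L$ is the union of a sequence of finitely generated fields $L_i$ of transcendence degree $r$. Each $L_i$ has projective dimension $r$ as a bimodule. The $L$-bimodule $L$ is the direct limit of the $L\otimes_{L_i}L$, and so has projective dimension at most $r+1$.
\end{proof}

\begin{remark}
It follows that no single finite-dimensional $\Q$-algebra works for all $d$ in Corollary \ref{examples}. It also follows that one finite-dimensional $\Q$-algebra has all the algebraic extensions of $\Q$ as strata. Their derived categories admit no non-trivial recollement, and there are continuum many of them up to equivalence.
\end{remark}

\section{The role of the ground field}\label{field}

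\subsection{An obstruction}

Let $k$ be any field and let $\partial$ be a derivation of $k$. For a dg category $\ca$, choose additive maps $\nabla$ of degree $0$ on the morphism complexes such that $\nabla(cf)=\partial(c)f+c\nabla f$ for $c\in k$. The operations
\[f\mapsto\nabla df-d\nabla f,\qquad(f,g)\mapsto\nabla(fg)-\nabla(f)g-f\nabla(g)\]
are $k$-multilinear. With the usual signs, they form a Hochschild cocycle of total degree $2$. Its class $\kappa_\partial(\ca)\in HH^2(\ca)$ does not depend on $\nabla$. It is the Kodaira--Spencer class of the base change along $k\ra k[\varepsilon]$, $c\mapsto c+\varepsilon\partial(c)$.

\begin{lemma}\label{KS}
If $\ca\succeq\cb$ and $\kappa_\partial(\ca)=0$, then $\kappa_\partial(\cb)=0$.
\end{lemma}
\begin{proof}
A dg functor $F:\ca\ra\cb$ induces maps
\[HH^*(\ca)\ra HH^*(\ca,\cb(F?,F?))\leftarrow HH^*(\cb).\]
The two classes have the same image, for the two cocycles differ by the coboundary of the $k$-linear cochain $\nabla F-F\nabla$.

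The left map is bijective if $F$ is quasi-fully faithful. The right map is obtained by applying $\Hom(?,\cb[*])$ to $\mu$, so it is bijective if $F$ is a homological epimorphism. Thus vanishing passes along homological epimorphisms, in particular from $\ca$ to $\per\ca$. It also passes to full subcategories, and in both directions along quasi-equivalences.
\end{proof}

\subsection{A counterexample}

\begin{theorem}\label{transcendental}
Let $k$ have characteristic zero and infinite transcendence degree over $\Q$. There is a countable $k$-linear category of diagonal dimension at most $2$ which is not a stratum of any finite-dimensional $k$-algebra.
\end{theorem}
\begin{proof}
Choose algebraically independent elements $\lambda_1,\lambda_2,\dots$ of $k$. Let $\cb$ be the disjoint union of the algebras
\[B_i=k\langle x,y\rangle/(x^2,\ y^2,\ xy-\lambda_iyx).\]
They have Loewy length $3$, so $\ddim\cb\leq2$ by the proof of Proposition \ref{necessary}.

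Suppose that $A\succeq\cb$ with $A$ finite-dimensional. The structure constants of $A$ in some basis generate a finitely generated subfield $k_0$, and some $\lambda=\lambda_i$ is transcendental over $k_0$. Choose a $k_0$-derivation $\partial$ of $k$ with $\partial\lambda=1$. Letting $\nabla$ vanish on that basis, we see that $\kappa_\partial(A)=0$. By Lemma \ref{KS}, $\kappa_\partial(B_i)=0$.

Now let $\nabla$ vanish on the basis $1,x,y,yx$ of $B_i$. The resulting cocycle $\kappa$ satisfies $\kappa(x,y)-\lambda\kappa(y,x)=yx$. If $\kappa$ were the coboundary of a linear map $f$, we would get
\[yx=xf(y)+f(x)y-\lambda\bigl(yf(x)+f(y)x\bigr).\]
Let $a$ be the coefficient of $x$ in $f(x)$, and $b$ the coefficient of $y$ in $f(y)$. The coefficient of $yx$ on the right is $\lambda b+\lambda a-\lambda(a+b)=0$, a contradiction.
\end{proof}

\begin{remark}
The obstruction of Lemma \ref{KS} disappears over prime fields, which have no non-zero derivations. In positive characteristic, sections \ref{restrict} and \ref{liftdiag} remain valid over finite fields. The arguments for Lemmas \ref{Moore} and \ref{star} use characteristic zero, and we do not know whether the equivalence $1)\Leftrightarrow3)$ of Theorem \ref{main} holds over a finite field.
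\end{remark}

\end{document}
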